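\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname{Op}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\RT}{\widetilde{RT}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}

\title[A Stone-von Neumann theorem for all simple gauge groups]
{A Stone-von Neumann theorem for non-abelian theta functions for all simple gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
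Gelca and Uribe proved a Stone-von Neumann theorem for the $SU(2)$ theta
functions on the torus. We prove such a theorem for every compact, simple,
simply connected gauge group, at every level and in every genus: the reduced
skein algebra of colored links, with no vertices allowed, is the algebra of all
linear operators on the space of non-abelian theta functions. The proof also
shows that, in all Lie types, a braided autoequivalence of the fusion category
is determined by its action on simple objects. We then show that the Wilson
lines of simple closed curves already generate all operators when the genus
exceeds an explicit bound, and that they can fail to do so in genus two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

This paper extends to all simple gauge groups the Stone-von Neumann theorem of
Gelca and Uribe \cite[\S5.5]{GU}. Their theorem concerns the group $SU(2)$ and
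the torus. It states that the reduced skein algebra has only one irreducible
representation in which curves act as self-adjoint operators, and that
quantized Wilson lines span all operators on the space of theta functions. For
$SU(2)$ they obtain a full matrix algebra in higher genus as well
\cite[\S6.2]{GU} (see also \cite{Si,BW}). They leave other gauge groups for
later work.

For a general group there are three candidates for the algebra of quantum
observables of a surface. The largest is spanned by ribbon graphs whose vertices
carry arbitrary intertwiners. The second is spanned by colored links, which are
the products of Wilson lines of Witten's theory \cite{Wi}. The smallest is
generated by the Wilson lines of simple closed curves. The three agree for
$SU(2)$. The largest is known to be a full matrix algebra for every modular
category \cite{AS,KR,Wo}. Our results are about the other two. Let $G$ be
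compact, simple and simply connected, let $k\geq 1$ be the level, and let $D^2$
be the sum of the squares of the quantum dimensions. We prove the following.

\smallskip
$\bullet$ For all $G$, $k$ and every genus $g$, the reduced skein algebra of
colored links is isomorphic to the algebra of all operators on the space of
theta functions. So it has a unique irreducible representation, and the exact
Egorov identity determines the Reshetikhin-Turaev representation
(Theorem~\ref{SvN}).

$\bullet$ For all $G$ and $k$, a braided autoequivalence of the fusion category
that fixes the simple objects is trivial (Corollary~\ref{soft}).

$\bullet$ Simple closed curves generate all operators if $g=1$ or $g\geq 2D^2$.
They do not if $g=2$, $G$ has rank at least two and only self-dual
representations, and $k$ is at least the dual Coxeter number
(Theorem~\ref{curves}).

\smallskip
\noindent We do not decide whether simple closed curves suffice for
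$3\leq g<2D^2$.

The first statement is not a formal property of modular categories. Davydov
\cite{Da} found nontrivial braided autoequivalences that fix all simple objects.
These commute with all links, and they can act nontrivially in higher genus
\cite{KB}. What is needed is a first fundamental theorem of invariant theory at
roots of unity. For the defining representations of the classical groups such
theorems go back to Wenzl \cite{We1,We2}, and for $SU(N)$ and $Sp(2n)$ the
spanning by links follows from them. Edie-Michell \cite{EM} proved the second
statement in types $A$, $B$, $C$ and $G$, even without assuming that the functor
is braided; in type $G$ he relies on work of Ostrik and Snyder. He names the
corresponding problem in types $D$, $E$, $F$ as an obstacle to classifying
autoequivalences. A related generating property is reported as open in types $E$
and $F$ in \cite{Pi}. Away from roots of unity, an analogue of the second
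statement is due to Neshveyev and Tuset \cite{NT}. To our knowledge, the first
two statements are new in types $D$, $E$, $F$, and the third is new in rank
greater than one when $g>1$.

Our method needs no presentation of the fusion category and no $6j$-symbols. It
uses an inequality between the exponents of the Knizhnik-Zamolodchikov equation.
The inequality is a form of the Fuchs relation. Wronskians were used in this way
in conformal field theory in \cite{MMS}, and for a whole bundle of conformal
blocks the inequality amounts to the nonnegativity of its degree \cite{Fa}. We
apply it to the blocks that annihilate all morphisms constructed so far, and
conclude that there are none. This drives an induction along paths in the fusion
graph, in the spirit of Wenzl's work \cite{We1,We3}.

We first recall the facts that we use. Then we construct generators for the
morphisms of the fusion category, and deduce the Stone-von Neumann theorem. We
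conclude with the study of simple closed curves, which rests on a quantum version
of the pigeonhole argument used for finite groups in \cite{DT}.

\section{Non-abelian theta functions for a simple gauge group}\label{sec:2}

\subsection{A review of the fusion category}\label{sec:2.1}

Let $\theta$ be the highest root of $G$, with $(\theta,\theta)=2$. Let $\varrho$
be the Weyl vector, $h^\vee$ the dual Coxeter number, and $\kappa=k+h^\vee$. A
{\em label} is a dominant weight $\lambda$ with $(\lambda,\theta)\leq k$. We
denote the set of labels by $P_k$ and put
\[
w(\lambda)=(\lambda,\lambda+2\varrho).
\]

Let $\cC$ be the category of integrable level $k$ modules of the affine Lie
algebra of $G$. It is a unitary modular category \cite{Hu,Te}; for the comparison
with quantum groups see \cite{Fi}. Its simple objects are indexed by $P_k$, and
we use the same symbol for a label and its object. The label $0$ is the unit
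$\one$. We write $a^*$ for the dual of an object, $f^\dagger$ for the adjoint of
a morphism, $d_\lambda>0$ for the quantum dimension, and
$D^2=\sum_\lambda d_\lambda^2$. The function $w$ is defined on all simple
objects, and $w(a^*)=w(a)$. We need three facts.

\smallskip
\noindent{\bf (F1)} \cite{FF} The multiplicity $N_{\lambda\mu}^\nu$ of $\nu$ in
$\lambda\otimes\mu$ is the dimension of the space of vectors $v$ of weight
$\nu-\lambda$, in the representation of $G$ with highest weight $\mu$, such that
\[
E_{\alpha}^{(\lambda,\alpha^\vee)+1}v=0\ \text{ for all simple roots }\alpha,
\qquad E_\theta^{\,k-(\nu,\theta)+1}v=0 .
\]
Here the $E$'s are root vectors. In particular $N_{\lambda\mu}^\nu$ is at most
the classical multiplicity. It equals $1$ if $\nu-\lambda$ is an extremal weight
of $\mu$, that is, a Weyl conjugate of $\mu$.

\smallskip
\noindent{\bf (F2)} \cite{TK,BK} Let $a_1,\dots,a_4$ be simple objects and
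$w_i=w(a_i)$. Place them at $z,0,1,\infty$ and restrict conformal blocks to
vectors of lowest energy. This identifies
$\Hom(a_1\otimes\dots\otimes a_4,\one)$ with a space of multivalued solutions of
the Knizhnik-Zamolodchikov equation, a first order linear system on
${\mathbb C}\setminus\{0,1\}$. The monodromy is given by pure braids. A block in
which $a_1$ fuses with $a_2$, $a_3$ or $a_4$ to the simple object $e$ is,
respectively,
\[
z^{(w(e)-w_1-w_2)/2\kappa},\qquad (z-1)^{(w(e)-w_1-w_3)/2\kappa},\qquad
z^{(w_4-w_1-w(e))/2\kappa}
\]
times a function holomorphic at $0$, $1$ or $\infty$.

\smallskip
\noindent{\bf (F3)} \cite{We1,Fi} If $G=SU(N)$ and $X$ is the defining
representation, then $\End(X^{\otimes m})$ is spanned by braids.

\subsection{Non-abelian theta functions from skein modules}\label{sec:2.2}

The edges of ribbon graphs are oriented and colored by labels, and an edge
colored by $0$ is understood to be erased. For a compact connected oriented
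$3$-manifold $M$, let $\Sk(M)$ be the span of the ribbon graphs in $M$ with
coupons colored by morphisms of $\cC$, modulo the linear relations given by the
Reshetikhin-Turaev evaluation in balls. The space of non-abelian theta functions
of the closed surface $\Sigma_g$ is $\cH(\Sigma_g)=\Sk(H_g)$, where $H_g$ is a
handlebody.

We use the color $\Omega=D^{-2}\sum_\lambda d_\lambda\lambda$. Any strand can be
slid over a knot colored by $\Omega$. A small circle colored by $\Omega$ around
parallel strands evaluates to the orthogonal projection onto the sum of the
copies of $\one$ in their tensor product \cite{Tu,BK}.

The skein module $\Sk(M)$ is the Reshetikhin-Turaev space of $\partial M$ (see
\cite[\S4]{KR}). For the cylinder over a surface, this says that the action on
$\Sk(H_g)$ is an isomorphism
\begin{equation}\label{graphs}
\Sk(\Sigma_g\times[0,1])\cong\End\cH(\Sigma_g).
\end{equation}
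We denote by $\op(L)$ the operator of a colored framed link $L$.

\section{Generators for the morphisms of the fusion category}\label{sec:3}

\subsection{An inequality for conformal blocks on the four-punctured sphere}
\label{sec:3.1}

For $j=2,3,4$, the space $\Hom(\one,a_1\otimes\dots\otimes a_4)$ is spanned by
trees with two trivalent vertices, in which $a_1$ and $a_j$ meet at one vertex
and the internal edge carries a simple object $e$. We call these the
{\em $j$-trees with color $e$}. Different ways of bringing $a_j$ next to $a_1$
differ by pure braids.

\begin{lemma}\label{fuchs}
Let $m_2,m_3,m_4$ be real numbers with
\[
m_2+m_3+m_4>w_1+w_2+w_3+w_4 .
\]
Suppose that a subspace of $\Hom(\one,a_1\otimes\dots\otimes a_4)$ is invariant
under pure braids and contains, for each $j$, all $j$-trees with color $e$ such
that $w(e)<m_j$. Then it is the whole space.
\end{lemma}

\begin{proof}
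Suppose that the annihilator $U\subset\Hom(a_1\otimes\dots\otimes a_4,\one)$ of
the subspace has dimension $n>0$. By (F2), a basis of $U$ gives solutions
$F_1,\dots,F_n$ of a first order system, and these are linearly independent at
every point. Let $\varphi$ be a coordinate of $F_1\wedge\dots\wedge F_n$ that is
not identically zero. The space $U$ is invariant under the monodromies around
$0$ and $1$, whose eigenvalues have modulus one. Hence $|\varphi|$ is
single-valued.

Put
\[
\alpha=\frac{m_2-w_1-w_2}{2\kappa},\qquad
\beta=\frac{m_3-w_1-w_3}{2\kappa},\qquad
\gamma=\frac{w_4-w_1-m_4}{2\kappa}.
\]
An element of $U$ has no component in which $a_1$ and $a_j$ fuse to an $e$ with
$w(e)<m_j$. So $|\varphi|$ is $O(|z|^{n\alpha})$ at $0$, $O(|z-1|^{n\beta})$ at
$1$, and $O(|z|^{n\gamma})$ at $\infty$. The function
\[
\log|\varphi(z)|-n\alpha\log|z|-n\beta\log|z-1|
\]
is subharmonic and is bounded above near $0$ and $1$, so it extends to a
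subharmonic function on ${\mathbb C}$. The hypothesis says that
$\alpha+\beta>\gamma$, so this function tends to $-\infty$ at infinity. By the
maximum principle it is identically $-\infty$, a contradiction.
\end{proof}

\subsection{The choice of the basic vertices}\label{sec:3.2}

A {\em word} is a tensor product of nonzero labels and duals of nonzero labels.
Its {\em charge} is the element of the free abelian group on $P_k\setminus\{0\}$
obtained by counting $[\lambda]$ for each factor $\lambda$ and $-[\lambda]$ for
each factor $\lambda^*$. Thus the charge records colors and orientations of
strands; the formal dual $\lambda^*$ is not identified with the label isomorphic
to it. The charge of a morphism between words is that of its target minus that
of its source.

Given a set $\cB$ of morphisms between words, we call a morphism {\em generated}
if it is a linear combination of evaluations of ribbon graphs whose coupons are
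elements of $\cB$ or their adjoints. Generated morphisms are closed under
composition, tensor product, adjoints, braiding, and bending of legs. A
{\em retract} will always mean a direct summand whose inclusion and projection
are generated.

\begin{theorem}\label{generators}
For every $G$ and $k$ there is a finite set $\cB$ of morphisms, each with simple
source and each spanning a one-dimensional Hom space, such that
\begin{itemize}
\item[a)] the charges of the elements of $\cB$ are linearly independent;
\item[b)] every morphism between words is generated.
\end{itemize}
\end{theorem}

In this section we define $\cB$ and check a). Part b) is proved in
\S\ref{sec:3.3}. For $E_8$ at level $1$ there is only the label $0$, so we
exclude this case.

Let $X$ be the defining representation of $SU(N)$, of $Sp(2n)$ with $n\geq2$, or
of $Spin(N)$ with $N\geq7$. For $G_2,F_4,E_6,E_7,E_8$ let $X$ have dimension
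$7,26,27,56,248$ respectively. Put $\cX=\{X,\theta\}$ for $F_4,E_6,E_7$ when
$k\geq2$, and $\cX=\{X\}$ in all other cases. The elements of $\cX$ and their
duals are called {\em letters}. For $Spin(N)$ let $S=(\frac12,\dots,\frac12)$.
The elements of $\cX$, together with $S$ for spin groups, are the
{\em base labels}.

Let $G\neq SU(N)$. The squares of $X$ for $Sp(2n)$ and $Spin(N)$ have three
summands each. For the exceptional groups, the classical decompositions are as
follows \cite{Sl}, with representations named by dimension.
{\small
\[
\begin{array}{ll}
G_2:&7\otimes7=1+7+14+27,\\[2pt]
F_4:&26\otimes26=1+26+52+273+324,\quad 26\otimes52=26+273+1053,\\
&52\otimes52=1+52+324+1053'+1274,\\[2pt]
E_6:&27\otimes27=27^*+351+351',\quad 27\otimes27^*=1+78+650,\\
&27\otimes78=27+351+1728,\quad 78\otimes78=1+78+650+2430+2925,\\[2pt]
E_7:&56\otimes56=1+133+1463+1539,\quad 56\otimes133=56+912+6480,\\
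&133\otimes133=1+133+1539+7371+8645,\\[2pt]
E_8:&248\otimes248=1+248+3875+27000+30380.
\end{array}
\]}
In the next table, $\mu_{YZ}$ is the least value of $w$ on the summands of
$Y\otimes Z$ and $Y\otimes Z^*$ other than $\one$, $X$, $X^*$ and, for
$F_4,E_6,E_7$, the adjoint representation. The last column defines a number
$\epsilon$.
\[
\begin{array}{c|cc|ccc|c}
G&w(X)&w(\theta)&\mu_{XX}&\mu_{X\theta}&\mu_{\theta\theta}&\epsilon\\ \hline
Sp(2n)&n+1/2&&2n&&&1\\
Spin(N)&N-1&&2N-4&&&2\\
G_2&4&&8&&&0\\
F_4&12&18&24&24&26&10\\
E_6&52/3&24&100/3&100/3&36&12\\
E_7&57/2&36&56&105/2&56&16\\
E_8&60&&96&&&24
\end{array}
\]
From the table and (F1) we read off the following property.

\smallskip
\noindent{\bf (A)} If $Y,Z$ are letters and $e$ is a simple summand of
$Y\otimes Z$ in $\cC$ with $w(e)<w(Y)+w(Z)-\epsilon$, then $e$ is isomorphic to
$\one$ or to a letter.

\smallskip
To each label $c\neq0,S$ we now assign a label $x=x(c)$ and a letter $Y=Y(c)$
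such that $c-x$ is an extremal weight of $Y$. By (F1), $\Hom(c,x\otimes Y)$ is
then spanned by an isometry $v_c$. For $c\in\cX$ the rules below give $x=0$, and
we take $v_c$ to be the identity.

\smallskip
{\em The groups $SU(N)$ and $Sp(2n)$.} Remove a box from the last nonzero row
$c_i$ of the Young diagram of $c$. For $Sp(2n)$ this gives
$w(c)-w(x)=c_i+n-i+\frac12>\epsilon$.

\smallskip
{\em The exceptional groups.} We list the fundamental weights in Bourbaki's
numbering, with the value of $w$ in parentheses.
{\small
\[
\begin{array}{ll}
G_2:&\omega_2(8)\to\omega_1(4)\to0,\\[2pt]
F_4:&\omega_2(36)\to\omega_1(18)\to0,\quad \omega_3(24)\to\omega_4(12)\to0,\\[2pt]
E_6:&\omega_3(\frac{100}3)\to\omega_6(\frac{52}3)\to0,\quad
\omega_5(\frac{100}3)\to\omega_1(\frac{52}3)\to0,\quad
\omega_4(48)\to\omega_2(24)\to0,\\[2pt]
E_7:&\omega_4(108)\to\omega_3(72)\to\omega_1(36)\to0,\quad\omega_6(56)\to\omega_1,\\
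&\omega_5(\frac{165}2)\to\omega_2(\frac{105}2)\to\omega_7(\frac{57}2)\to0,\\[2pt]
E_8:&\omega_4(300)\to\omega_5(240)\to\omega_6(180)\to\omega_7(120)\to\omega_8(60)\to0,\\
&\omega_3(196)\to\omega_2(144)\to\omega_1(96)\to\omega_8.
\end{array}
\]}
For each arrow $\omega\to\omega'$ we have $w(\omega)-w(\omega')>\epsilon$. The
difference $\nu=\omega-\omega'$ is a positive root or a minuscule dominant
weight. If $\omega\in P_k$, then $\nu$ is an extremal weight of a letter. Given
$c$, choose a fundamental weight $\omega$ with $c-\omega$ dominant, and put
$x=c-\nu$. Then $x\in P_k$, and
\[
w(c)-w(x)=w(\omega)-w(\omega')+2(c-\omega,\nu)>\epsilon .
\]

\smallskip
{\em The groups $Spin(N)$, of rank $n$.} Write $c=(c_1,\dots,c_n)$. Lowering
$|c_i|\geq1$ by one lowers $w$ by $2|c_i|+N-2i-1>0$. If $c$ is integral, we lower
its last nonzero coordinate in this way. If $N$ is even and
$c=S^-=(\frac12,\dots,\frac12,-\frac12)$, we put $x=S$. Let $c$ be any other
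half-integral label, $c\neq S$. If $c_i>|c_{i+1}|$ for some $i<n$, we lower
$c_i$, and $w$ drops by at least $4$. Otherwise $c=(t,\dots,t,\pm t)$ with
$t\geq\frac32$, and we lower $|c_n|$. Then $w$ drops by more than $2$, unless $N$
is even and $t=\frac32$. In that case it drops by exactly $2$, and $x$ is the
only summand $a$ of $c\otimes X$ with $w(a)\leq w(c)$.

\smallskip
For spin groups let $s=S$, and let $\cP$ be the set of half-integral labels. For
the other groups let $s=0$ and $\cP=P_k$. The minimum of $w$ on $\cP$ is $w(s)$.
For $G\neq SU(N)$ we have verified the following property.

\smallskip
\noindent{\bf (B)} Let $c\in\cP$ and $w(c)>w(s)$. Then $x=x(c)$ lies in $\cP$ and
$w(x)<w(c)$. Moreover $2w(c)-w(a)-w(x)>\epsilon$ for every label $a$ with
$w(a)\leq w(c)$ that occurs in the tensor product of $c$ with a letter.

\smallskip
The set $\cB$ consists of the $v_c$, for all nonzero labels $c$ that are not base
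labels, and of one nonzero morphism for each base label, chosen as follows.
\begin{itemize}
\item For $X$, take $\one\to X^{\otimes N}$ for $SU(N)$, $\one\to X^{\otimes3}$
for $E_6$, and $S\to S\otimes X$ for $Spin(2n+1)$. In the other cases take
$X\to X\otimes X$ if such a nonzero morphism exists, and $\one\to X\otimes X$ if
not.
\item For $\theta\in\cX\setminus\{X\}$, take $\theta\to X\otimes X^*$.
\item For $S$, take $\one\to S\otimes S$ if $S$ is self-dual, and
$\one\to S\otimes S\otimes X$ if not.
\end{itemize}
All these Hom spaces are one-dimensional by (F1). The charges are, respectively,
a nonzero multiple of $[X]$, then $-[\theta]$, then $2[S]$ or $2[S]+[X]$. They
are independent and lie in the span of the base labels. Modulo that span, the
charges $[x(c)]-[c]$ of the $v_c$ form a triangular system, since iterating
$c\mapsto x(c)$ always ends at $0$ or $S$. This proves part a).

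\subsection{The basic vertices generate all morphisms}\label{sec:3.3}

\begin{proof}[Proof of Theorem~\ref{generators} b)]
It suffices to show that $\Hom(\one,Q)$ is generated for every word $Q$. By means
of the $v_c$, every word is a retract of a word in the base labels and their
duals.

Let $G=SU(N)$. Bending the morphism $\one\to X^{\otimes N}$ makes $X^*$ a retract
of $X^{\otimes(N-1)}$, so we may assume $Q=X^{\otimes m}$. Then $\Hom(\one,Q)=0$
unless $N$ divides $m$. If it does, a tensor power of the basic vertex is a
nonzero element of $\Hom(\one,Q)$. This is an irreducible $\End(Q)$-module, and
we conclude by (F3). From now on $G\neq SU(N)$.

\smallskip
{\em Step 1: morphisms with at most three legs, all of them letters, are
generated.}

Suppose that a self-dual label $e$ occurs exactly once in some $Z\otimes Z^*$,
through a generated embedding. Rotating the adjoint of this embedding gives a
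generated embedding of $e^*$ in $Z\otimes Z^*$, with the same image. Hence an
isomorphism $e\cong e^*$ is generated. This applies to $\theta$ in $X\otimes X^*$
when $\theta\in\cX\setminus\{X\}$. It applies to $X$ in $X\otimes X^*$ when
$X\to X\otimes X$ is in $\cB$, and to $X$ in $S\otimes S^*$ for $Spin(2n+1)$. In
the remaining cases in which $X$ is self-dual, the isomorphism is a bent element
of $\cB$. So all morphisms with two legs are generated.

Up to duals and order, a nonzero morphism with three legs has legs $(X,X,X)$,
$(\theta,X,X^*)$ or $(\theta,\theta,\theta)$, and it is unique up to a scalar.
The first two come from $\cB$. The third needs attention only for $F_4,E_6,E_7$.
Apply Lemma~\ref{fuchs} to the generated subspace for the legs
$(\theta,\theta,X,X^*)$, with $m_2=w(\theta)$ and $m_3=m_4=\mu_{X\theta}$. The
trees required by the lemma have color $\one$, $X$ or $X^*$, so they are
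generated. The required inequality is $2\mu_{X\theta}>w(\theta)+2w(X)$. For the
three groups it reads $48>42$, $200/3>176/3$ and $105>93$. Thus all morphisms
with these four legs are generated. Since $\theta$ is a retract of
$X\otimes X^*$, so are those with legs $(\theta,\theta,\theta)$.

\smallskip
{\em Step 2: for $a,c\in\cP$ and any letter $Z$, the space $\Hom(c,a\otimes Z)$
is generated.}

Call its elements {\em edges} between $a$ and $c$. Taking adjoints and bending
$Z$ exchanges the roles of $a$ and $c$, so we may assume $w(a)\leq w(c)$. We use
induction on the pair $(w(c),w(a))$, ordered lexicographically.

Let $w(c)=w(s)$. Then the only nonzero edges join $S$ to $S$ for $Spin(2n+1)$,
and $S$ to $S^-$ for $Spin(2n)$. They come from $\cB$ and the isomorphism
$X\cong X^*$.

Let $w(c)>w(s)$, and write $x=x(c)$, $Y=Y(c)$. Suppose that
$f\in\Hom(c,a\otimes Z)$ is nonzero. Since $f=(fv_c^\dagger)v_c$, it is enough to
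show that $\Hom(x\otimes Y,a\otimes Z)$ is generated. Apply Lemma~\ref{fuchs} to
the legs $(x^*,Y^*,Z,a)$, with
\[
m_2=m_3=w(c),\qquad m_4=w(Y)+w(Z)-\epsilon .
\]
The required inequality is $2w(c)-w(a)-w(x)>\epsilon$, which holds by (B).

A $2$-tree or a $3$-tree consists of an edge between $x$ and some $e\in\cP$, and
an edge between $e$ and $a$. Recall that $w(x)<w(c)$. If also $w(e)<w(c)$, both
edges precede $(w(c),w(a))$ in our order, so the tree is generated.

Consider a $4$-tree whose color $e$ satisfies $w(e)<m_4$. By (A) we may take $e$
to be $\one$ or a letter. The vertex containing $Y^*$ and $Z$ is generated by
Step 1. The other vertex is either a multiple of an identity or an edge between
$x$ and $a$, and such an edge again precedes $(w(c),w(a))$. So the lemma applies,
and the induction is complete.

\smallskip
{\em Step 3: the conclusion.}

Let $Q$ be a word in the letters. By semisimplicity, $\Hom(s,s\otimes Q)$ is
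spanned by compositions of edges, so it is generated. When $s=0$ this finishes
the proof.

Let $G=Spin(N)$. Every summand of $S\otimes S^*$ is integral, so it occurs in a
power of $X$. All morphisms between $S\otimes S^*$ and powers of $X$ are
generated, because they arise by bending elements of
$\Hom(S,S\otimes X^{\otimes m})$. Hence $S\otimes S^*$ is a retract of a direct
sum of powers of $X$. The basic vertex chosen for $S$ makes $S^*$ a retract of
$S$ or $S\otimes X$, and makes $S$ a retract of $S^*$ or $S^*\otimes X$.
Therefore every word is a retract of a direct sum of words $X^{\otimes m}$ and
$S\otimes X^{\otimes m}$. The latter contain no copy of $\one$. Finally, if
$f\in\Hom(\one,X^{\otimes m})$, then $\mathrm{id}_S\otimes f$ is generated.
Closing up the strand $S$ shows that $d_Sf$ is generated.
\end{proof}

\subsection{Removing the vertices}\label{sec:3.4}

A {\em tangle} is a colored ribbon graph without coupons. It may have closed
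components.

\begin{theorem}\label{tangles}
Every morphism of charge zero between words is a linear combination of tangles.
\end{theorem}

\begin{proof}
By Theorem~\ref{generators} b), it suffices to consider a graph whose coupons are
elements of $\cB$ and their adjoints. The charges of the coupons add up to zero.
By Theorem~\ref{generators} a), each $v\in\cB$ occurs as often as $v^\dagger$.
Bend the legs so that $v$ spans a one-dimensional space $\Hom(\one,Q)$. By an
isotopy, place each copy of $v$ directly above a copy of $v^\dagger$. Now
$vv^\dagger$ is a multiple of the projection of $Q$ onto its unique copy of
$\one$. So it is a multiple of the identity of $Q$ encircled by $\Omega$, which
is a linear combination of tangles.
\end{proof}

\begin{cor}\label{soft}
For every $G$ and $k$, a braided tensor autoequivalence $F$ of $\cC$ such that
$F(\lambda)\cong\lambda$ for all $\lambda\in P_k$ is monoidally isomorphic to the
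identity.
\end{cor}

\begin{proof}
Twists of simple objects are scalars, so $F$ is a ribbon functor. Choose
isomorphisms $u_\lambda:F(\lambda)\to\lambda$, and extend them to duals and to
words. Through these, $F$ acts on the morphisms between words. The action
respects compositions and tensor products, and it fixes tangles. Each $v\in\cB$
is multiplied by a scalar.

Rescaling the $u_\lambda$ multiplies this scalar by the value, on the charge of
$v$, of an arbitrary homomorphism from the group of charges to ${\mathbb C}^*$.
The charges are independent, so we can arrange that every $v\in\cB$ is fixed.
Then $v^\dagger$ is fixed too, because $v^\dagger v$ is a nonzero scalar. By
Theorem~\ref{generators} all morphisms between words are fixed. This means that
the $u_\lambda$ define a monoidal natural isomorphism.
\end{proof}

\section{A Stone-von Neumann theorem in every genus}\label{sec:4}

\subsection{The reduced skein module of colored links}\label{sec:4.1}

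Let $M$ be a compact connected oriented $3$-manifold. We define $\RT(M)$ as the
vector space spanned by the isotopy classes of framed oriented links in $M$,
colored by labels, modulo the following relations.
\begin{itemize}
\item[(R1)] In any ball, a linear combination of tangles with the same colored
oriented endpoints is zero if its Reshetikhin-Turaev evaluation is zero.
\item[(R2)] Two parallel copies of a framed knot, colored by $\lambda$ and $\mu$,
equal one copy colored by $\sum_\nu N_{\lambda\mu}^\nu\nu$. Reversing a component
replaces its color by the dual label. A component colored by $0$ may be erased.
\end{itemize}
These relations hold in $\Sk(M)$. Stacking makes $\RT(\Sigma_g\times[0,1])$ an
algebra. It plays for $G$ the role of the reduced skein algebra of \cite{GU}.

\begin{theorem}\label{links}
The natural map $\RT(M)\to\Sk(M)$ is an isomorphism.
\end{theorem}

\begin{proof}
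Let $\Gamma$ be a ribbon graph in $M$, and let $B$ be a ball that contains all
its coupons and has boundary transverse to the edges. The part of $\Gamma$
outside $B$ is a tangle, so the part inside has charge zero. Replace the inside
by a combination of tangles, using Theorem~\ref{tangles}. By (R1), the result is
a well defined element $\Psi_B(\Gamma)\in\RT(M)$, which does not change when $B$
is enlarged. Its image in $\Sk(M)$ is $\Gamma$, so the map is onto.

We will show that $\Psi_B(\Gamma)$ is independent of $B$. Granting this, $\Psi$
respects the relations of $\Sk(M)$, because the ball in which a relation takes
place can be enlarged to contain all coupons. Since $\Psi$ is the identity on
links, it is then the inverse of our map.

We first compute in $\RT(M)$. Let $Q$ be a word, let $f:\one\to Q$ be an
isometry, and put $e=ff^\dagger$. For a framed knot $K$ and $y\in\End(Q)$, let
$K(y)$ be the cable of $K$ by the strands of $Q$, with $y$ inserted. This is a
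combination of links, since $y$ has charge zero. We claim that
\begin{equation}\label{cable}
K(e)=\emptyset,
\end{equation}
also in the presence of any other link components. Sliding around $K$ gives
$K(yy')=K(y'y)$. Hence $K(e)=K(\Pi)/m$, where $\Pi$ is the projection onto the
sum of the $m$ copies of $\one$ in $Q$. Now $K(\Pi)$ is the cable of $K$
encircled by $\Omega$. By (R2) the cable is a sum of copies of $K$ colored by
labels, in which $0$ occurs $m$ times. By (R1) the circle kills the other terms.
So $K(\Pi)=m\emptyset$, which proves \eqref{cable}.

Bend the coupons of $\Gamma$ so that each has source $\one$. We may assume that
they are isometries. Choose a small ball $B_0\subset B$ disjoint from $\Gamma$,
and drag the coupons into $B_0$ along disjoint framed arcs in $B$. By (R1),
$\Psi_B(\Gamma)$ is the value of $\Psi_{B_0}$ on the new graph. Since
$M\setminus\Gamma$ is connected, the position of $B_0$ is immaterial. It remains
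to show that the value does not change when the arc $\eta$ of one coupon
$f:\one\to Q$ is replaced by another arc $\eta'$ in $M$ with the same ends.

Dragging $f$ produces a cable of $Q$ along $\eta$. Because $f=ef$, we may insert
copies of $e$ in this cable next to $B_0$ by (R1), and slide them along it. By
\eqref{cable}, we may also add a closed cable carrying copies of $e$ which runs
along $\eta'$ and returns parallel to $\eta$. Two adjacent antiparallel cables
carrying $e$ can be cut and reconnected by (R1), since $e$ factors through
$\one$. Do this at both ends of $\eta$. We obtain the cable along $\eta'$,
together with a closed cable carrying $e$, which we remove by \eqref{cable}.
\end{proof}

\subsection{The Wilson lines determine the representation of the mapping class group}
\label{sec:4.2}

\begin{theorem}\label{SvN}
Let $G$ be a compact, simple, simply connected Lie group, let $k\geq1$, and let
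$g\geq1$. The action on non-abelian theta functions is an isomorphism
\[
\RT(\Sigma_g\times[0,1])\cong\End\cH(\Sigma_g).
\]
Consequently:
\begin{itemize}
\item[a)] the operators of colored links span all linear operators on
$\cH(\Sigma_g)$;
\item[b)] every unital representation of $\RT(\Sigma_g\times[0,1])$ is a direct
sum of copies of $\cH(\Sigma_g)$;
\item[c)] for each mapping class $\phi$ there is an invertible operator
$\rho(\phi)$, unique up to a scalar, such that
\[
\op(\phi(L))=\rho(\phi)\op(L)\rho(\phi)^{-1}
\]
for all colored links $L$, and $\rho$ is the projective Reshetikhin-Turaev
representation.
\end{itemize}
\end{theorem}

\begin{proof}
The isomorphism follows from Theorem~\ref{links} and \eqref{graphs}. Part a) is
its surjectivity, and b) holds for every matrix algebra. For c), the map
$L\mapsto\phi(L)$ preserves (R1) and (R2). So it defines an automorphism of a
matrix algebra, which is conjugation by an operator unique up to a scalar. The
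Reshetikhin-Turaev operator of $\phi$ satisfies the same identity \cite{Tu}, so
the two agree up to a scalar.
\end{proof}

\begin{remark}
The deduction of c) is the one made for $SU(2)$ in \cite[\S6.3]{GU}. Note that b)
assumes neither self-adjointness nor finite dimension.
\end{remark}

\section{The Wilson lines of simple closed curves}\label{sec:5}

\subsection{Finding a handle with the trivial label}\label{sec:5.1}

We recall some standard properties of the Reshetikhin-Turaev theory \cite{Tu,BK}.
A surface $T$ with one boundary circle has a Hilbert space
$\cH(T)=\bigoplus_c\cH(T;c)$, where $c$ is the label of the boundary. If
$T\subset\Sigma_g$, then
\[
\cH(\Sigma_g)=\bigoplus_c\cH(T;c)\otimes\cH(\Sigma_g\setminus T;c^*).
\]
An operator on $\cH(T)$ that preserves $c$ is said to be {\em supported in $T$}.
It acts on the Hilbert space of every surface containing $T$, and operators with
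disjoint supports commute.

For $T$ closed or with one boundary circle, let $\cA(T)$ be the algebra generated
by the operators of all colored simple closed curves in $T$, framed by the
surface. It is closed under adjoints. It contains the projections onto the
possible labels of any simple closed curve $\gamma$, and hence the operators of
Dehn twists. The operator $p_\gamma$ of $\gamma$ colored by $\Omega$ is the
orthogonal projection onto the label $0$.

If $\beta$ is nonseparating, the image of $p_\beta$ is the Hilbert space of the
surface obtained by cutting along $\beta$ and capping with disks. We call this
{\em compressing} $\beta$. The identification is compatible with the above
decompositions and with the operators of links disjoint from $\beta$. If $\delta$
meets $\beta$ once, then
\begin{equation}\label{jones}
p_\beta p_\delta p_\beta=D^{-2}p_\beta .
\end{equation}

Put $h=\lfloor D^2\rfloor$, so that $h+1>D^2$.

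\begin{lemma}\label{pigeonhole}
Let $T$ have genus $h$ and one boundary circle, and let $\beta\subset T$ be
nonseparating. Then $1=\sum_iy_ip_\beta y_i'$ for some $y_i,y_i'\in\cA(T)$.
\end{lemma}

\begin{proof}
Conjugation by Dehn twists shows that the two-sided ideal generated by $p_\beta$
contains $p_\gamma$ for every nonseparating $\gamma$. Suppose that the ideal is
proper. Since $\cA(T)$ is a finite-dimensional $C^*$-algebra, some unit vector
$u\in\cH(T)$ is then killed by all these $p_\gamma$.

Take a torus with parallel curves $\delta_0,\dots,\delta_h$ and a curve $\beta'$
meeting each of them once. From each of the $h+1$ annuli between the $\delta_i$,
remove a disk disjoint from $\beta'$. Glue a sphere with $h+2$ holes to the
resulting $h+1$ circles. We get a surface $\widehat T$ of genus $h+1$ with one
boundary circle, and compressing $\beta'$ gives a copy of $T$. So we may regard
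$u$ as a vector of $\cH(\widehat T)$ with $p_{\beta'}u=u$.

For $i\neq j$, let $\gamma_{ij}$ be the band sum of $\delta_i$ and $\delta_j$
along an arc of $\beta'$. It is disjoint from $\beta'$. It encloses a nonempty
proper subset of the removed disks, so it is nonseparating in $T$. Sliding
$\delta_j$ over $\delta_i$ gives
\[
p_{\delta_i}p_{\delta_j}u=p_{\delta_i}p_{\gamma_{ij}}u=0 .
\]
Thus the vectors $p_{\delta_i}u$ are pairwise orthogonal. By \eqref{jones}, their
sum $u'$ satisfies $\|u'\|^2=\langle u',u\rangle=(h+1)D^{-2}>1$. This contradicts
the Cauchy-Schwarz inequality.
\end{proof}

\begin{lemma}\label{extension}
Let $g\geq2h$, and let $\Sigma_g$ be obtained from $\Sigma_{g+1}$ by compressing
a nonseparating curve $\beta$. Every operator $b$ on $\cH(\Sigma_g)$ that
commutes with $\cA(\Sigma_g)$ is the restriction of an operator $\tilde b$ on
$\cH(\Sigma_{g+1})$ that commutes with $\cA(\Sigma_{g+1})$.
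\end{lemma}

\begin{proof}
Write $p=p_\beta$. Choose subsurfaces $T_0\subset T\subset\Sigma_{g+1}$ of genus
$h$ and $h+1$, each with one boundary circle, such that $\beta\subset T_0$.
Compressing $\beta$ turns $T$ into a subsurface $T'\subset\Sigma_g$ of genus $h$.

We first show that for $y\in\cA(T)$, the operator $\xi=pyp$, which is supported
in $T'$, lies in $\cA(\Sigma_g)$. Since $g\geq2h$, there is a subsurface
$T''\subset\Sigma_g$ of genus $h$, with one boundary circle, disjoint from $T'$.
Let $\beta''$ be a nonseparating curve in a one-holed torus inside $T''$. Joining
this torus to $T'$ by a band gives a copy of $T$ in $\Sigma_g$, with $\beta''$ in
the place of $\beta$. Evaluating $pyp$ in this copy shows that
$\xi p_{\beta''}\in\cA(\Sigma_g)$. By Lemma~\ref{pigeonhole} we can write
$1=\sum_iz_ip_{\beta''}z_i'$ in $\cA(T'')$. Since $\xi$ commutes with $\cA(T'')$,
\[
\xi=\sum_iz_i(\xi p_{\beta''})z_i'\in\cA(\Sigma_g).
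\]
In particular, $b$ commutes with $p\cA(T)p$.

Now write $1=\sum_iy_ipy_i'$ in $\cA(T_0)$, and define
$\tilde b=\sum_iy_i\,bp\,y_i'$. For $y\in\cA(T)$,
\[
y\tilde b=\sum_{i,j}y_j(py_j'yy_ip)\,bp\,y_i'
=\sum_{i,j}y_j\,b\,(py_j'yy_ip)\,y_i'=\tilde by .
\]
Also $\tilde bp=\sum_i(py_ip)\,b\,(py_i'p)=bp$, so $\tilde b$ extends $b$. The
operator of a simple closed curve disjoint from $T_0$ commutes with $y_i$,
$y_i'$, $p$ and $b$, and hence with $\tilde b$.

The Dehn twists along curves in $T$ and along curves disjoint from $T_0$ include
a set of Lickorish generators of the mapping class group \cite{FM}. So $\tilde b$
commutes with the operators of all mapping classes. The complement of $T_0$ has
genus greater than $(g+1)/2$, so every simple closed curve can be moved into it
by a mapping class. Hence $\tilde b$ commutes with $\cA(\Sigma_{g+1})$.
\end{proof}

\subsection{When simple closed curves suffice}\label{sec:5.2}

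\begin{theorem}\label{curves}
{\rm a)} For every $G$ and $k$, if $g=1$ or $g\geq2D^2$, then
$\cA(\Sigma_g)=\End\cH(\Sigma_g)$.

{\rm b)} Let $G$ be of type $B_n$, $C_n$ or $D_{2n}$ with $n\geq2$, or of type
$G_2$, $F_4$, $E_7$ or $E_8$, and let $k\geq h^\vee$. Then $\cA(\Sigma_2)$ acts
reducibly on $\cH(\Sigma_2)$.
\end{theorem}

\begin{proof}
a) In genus one, the colorings of the core of the solid torus form an orthonormal
basis. The Wilson lines of the meridian give the projection onto the empty link.
Those of the longitude carry the empty link to every basis vector. With their
adjoints, these operators give all matrix units.

Let $g\geq2D^2$, and let $b$ commute with $\cA(\Sigma_g)$. By the bicommutant
theorem and Theorem~\ref{SvN}, it suffices to show that $b$ commutes with
$\op(L)$ for every colored link $L$.

Draw $L$ on $\Sigma_g$ in the blackboard framing, with $r$ crossings. At each
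crossing attach a small handle and run the overpass across it. This gives a
system $L'$ of disjoint simple closed curves on $\Sigma_{g+r}$. Let $\beta_j$ be
the meridian of the $j$th handle. Let $\delta_j$ be the curve that runs once
across this handle, parallel to the overpass, and returns along the original
surface. Put $P=\prod_jp_{\beta_j}$, the projection onto $\cH(\Sigma_g)$.

In the product $\prod_jp_{\delta_j}\cdot\op(L')$, slide each overpass over the
corresponding $\delta_j$. The overpass leaves the handle and crosses above the
underpass, so $L'$ turns back into $L$. By \eqref{jones},
\[
P\prod_jp_{\delta_j}\cdot\op(L')P
=P\prod_jp_{\delta_j}\cdot\op(L)P=D^{-2r}\op(L)P .
\]
The left side belongs to $\cA(\Sigma_{g+r})$. Applying Lemma~\ref{extension} $r$
times, we extend $b$ to an operator that commutes with $\cA(\Sigma_{g+r})$.
Therefore $b$ commutes with $\op(L)$.

b) The hyperelliptic involution $\iota$ of $\Sigma_2$ preserves the isotopy class
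of every unoriented simple closed curve \cite{HS}. For the groups listed all
labels are self-dual, so the orientation of a curve does not affect its operator.
Hence $\rho(\iota)$ commutes with $\cA(\Sigma_2)$. We show that it is not a
scalar.

Cut $\Sigma_2$ into two pairs of pants along three nonseparating curves, each
invariant under $\iota$, such that $\iota$ exchanges the pairs of pants. Label
the curves by $\varrho,\varrho,\theta$. The corresponding summand of
$\cH(\Sigma_2)$ is a tensor product of two spaces of dimension
$N_{\varrho\theta}^{\varrho}$. We have $(\varrho,\theta)=h^\vee-1\leq k-1$, so
all exponents in (F1) are at least $2$. Every vector of the Cartan subalgebra
therefore satisfies the conditions of (F1). So $N_{\varrho\theta}^{\varrho}$ is
the rank of $G$, which is at least $2$. On this summand $\rho(\iota)$ has the
form $u\otimes u'\mapsto Au'\otimes A'u$, with $A$ and $A'$ invertible. Such a
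map is not a scalar.
\end{proof}

\begin{remark}
In the situation of b), the operators $\rho(\phi)$ and $\rho(\phi)\rho(\iota)$
satisfy the same exact Egorov identity for all simple closed curves. So
Theorem~\ref{SvN} would be false if links were replaced by simple closed curves.
We do not know whether genus two is the only exception. The bound $2D^2$ enters
only through Lemma~\ref{pigeonhole}. If the conclusion of that lemma holds in
some genus $h_0$, the same proof gives a) for all $g\geq2h_0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A.~Alekseev, V.~Schomerus, {\em Representation theory of
Chern-Simons observables}, Duke Math. J. 85 (1996).

\bibitem{BK} B.~Bakalov, A.~Kirillov, {\em Lectures on tensor categories and
modular functors}, Amer. Math. Soc., 2001.

\bibitem{BW} F.~Bonahon, H.~Wong, {\em The Witten-Reshetikhin-Turaev
representation of the Kauffman bracket skein algebra}, Proc. Amer. Math. Soc. 144
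(2016).

\bibitem{Da} A.~Davydov, {\em Bogomolov multiplier, double class-preserving
automorphisms and modular invariants for orbifolds}, J. Math. Phys. 55 (2014).

\bibitem{DT} N.~Dunfield, W.~Thurston, {\em Finite covers of random 3-manifolds},
Invent. Math. 166 (2006).

\bibitem{EM} C.~Edie-Michell, {\em Auto-equivalences of the modular tensor
categories of type $A$, $B$, $C$ and $G$}, with an appendix by T.~Gannon,
arXiv:2002.03220.

\bibitem{Fa} N.~Fakhruddin, {\em Chern classes of conformal blocks}, Contemp.
Math. 564 (2012).

\bibitem{FM} B.~Farb, D.~Margalit, {\em A primer on mapping class groups},
Princeton Univ. Press, 2012.

\bibitem{FF} A.~Feingold, S.~Fredenhagen, {\em A new perspective on the
Frenkel-Zhu fusion rule theorem}, J. Algebra 320 (2008).

\bibitem{Fi} M.~Finkelberg, {\em An equivalence of fusion categories}, Geom.
Funct. Anal. 6 (1996); erratum, 23 (2013).

\bibitem{GU} R.~Gelca, A.~Uribe, {\em Quantum mechanics and non-abelian theta
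functions for the gauge group $SU(2)$}, arXiv:1007.2010.

\bibitem{HS} A.~Haas, P.~Susskind, {\em The geometry of the hyperelliptic
involution in genus two}, Proc. Amer. Math. Soc. 105 (1989).

\bibitem{Hu} Y.-Z.~Huang, {\em Rigidity and modularity of vertex tensor
categories}, Commun. Contemp. Math. 10 (2008).

\bibitem{KR} P.~Kinnear, I.~Runkel, {\em Defects in skein theory and TQFT},
arXiv:2606.07432.

\bibitem{KB} R.~Kobayashi, M.~Barkeshli, {\em Soft symmetries of topological
orders}, arXiv:2501.03314.

\bibitem{MMS} S.~Mathur, S.~Mukhi, A.~Sen, {\em Differential equations for
correlators and characters in arbitrary rational conformal field theories},
Nuclear Phys. B 312 (1989).

\bibitem{NT} S.~Neshveyev, L.~Tuset, {\em Symmetric invariant cocycles on the
duals of $q$-deformations}, Adv. Math. 227 (2011).

\bibitem{Pi} C.~Pinzari, {\em The braided Doplicher-Roberts program and the
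Finkelberg-Kazhdan-Lusztig equivalence: a historical perspective, recent
progress, and future directions}, arXiv:2602.08348.

\bibitem{Si} A.~Sikora, {\em Skein modules and TQFT}, in Knots in Hellas '98,
World Scientific, 2000.

\bibitem{Sl} R.~Slansky, {\em Group theory for unified model building}, Phys.
Rep. 79 (1981).

\bibitem{Te} J.~Tener, {\em Fusion and positivity in chiral conformal field
theory}, Geom. Funct. Anal. 34 (2024).

\bibitem{TK} A.~Tsuchiya, Y.~Kanie, {\em Vertex operators in conformal field
theory on ${\mathbb P}^1$ and monodromy representations of braid group}, Adv.
Stud. Pure Math. 16 (1988).

\bibitem{Tu} V.~Turaev, {\em Quantum invariants of knots and 3-manifolds}, de
Gruyter, 1994.

\bibitem{We1} H.~Wenzl, {\em Hecke algebras of type $A_n$ and subfactors},
Invent. Math. 92 (1988).

\bibitem{We2} H.~Wenzl, {\em Quantum groups and subfactors of type $B$, $C$, and
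$D$}, Comm. Math. Phys. 133 (1990).

\bibitem{We3} H.~Wenzl, {\em On tensor categories of Lie type $E_N$, $N\neq9$},
Adv. Math. 177 (2003).

\bibitem{Wi} E.~Witten, {\em Quantum field theory and the Jones polynomial},
Comm. Math. Phys. 121 (1989).

\bibitem{Wo} L.~Woike, {\em Reflection equivariance and the Heisenberg picture
for spaces of conformal blocks}, arXiv:2507.22820.

\end{thebibliography}

\end{document}
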